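\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\zb}{\bar z}
\newcommand{\lind}{\operatorname{l-ind}}
\newcommand{\sind}{\operatorname{s-ind}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title[Quadratic bounds for special Lagrangian $T^2$-cones]{Quadratic lower bounds for the geometric complexity of special Lagrangian $T^2$-cones}
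\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the area, the Legendrian index and the stability index of a special Lagrangian (SLG) $T^2$-cone in $\C^3$ grow at least quadratically with its spectral curve genus. This was conjectured by Haskins, who obtained linear bounds.

If the spectral curve has genus $2d$, then the link has area greater than $2\pi\lfloor (d+2)^2/4\rfloor$ and Legendrian index at least $\lfloor 3d^2/8\rfloor+d$. The area bound holds for every minimal Lagrangian torus in $\CP^2$, and the spectral curve is allowed to be singular.

The proof attaches to the spectral curve a tau function whose modulus has subharmonic logarithm. The area determines the Riesz mass of this logarithm per period, while the genus forces the tau function to have a zero of high order.
\end{abstract}

\maketitle

\section{Introduction}

Special Lagrangian (SLG) submanifolds of a Calabi-Yau manifold are the submanifolds calibrated by the real part of its holomorphic volume form \cite{HL}. Their isolated singularities are modelled on SLG cones in $\C^n$. In Joyce's theory of conical singularities \cite{joyce2,joyce5}, how often a given cone should be expected to occur is governed by the low eigenvalues of the Laplacian on its link.

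Let $C$ be an SLG cone in $\C^3$ with an isolated singularity, whose link $\Sigma=C\cap S^5$ is a $2$-torus. We call $C$ an \textit{SLG $T^2$-cone}. Its \textit{Legendrian index} $\lind(C)$ is the number of eigenvalues of $\Delta_\Sigma$ in $(0,6)$. Its \textit{stability index} $\sind(C)$ is the number of eigenvalues in $[0,6]$ beyond those forced by the symmetries of $\C^3$ (see \S\ref{cones}). The Hopf map takes $\Sigma$ to a minimal Lagrangian torus in $\CP^2$. McIntosh \cite{mcintosh} classified such tori by spectral data, which include an algebraic curve of even genus $g=2d$, the \textit{spectral curve}. Every even genus occurs, by a theorem of Carberry and McIntosh \cite{CM}.

The problem of reading the geometry of a harmonic torus from its spectral curve goes back to Hitchin \cite{hitchin}. For minimal tori in $S^3$ and constant mean curvature tori in $\R^3$, Ferus, Leschke, Pedit and Pinkall \cite{FLPP} used their quaternionic Pl\"ucker formula to bound the area below by a quadratic function of the spectral curve genus. For SLG $T^2$-cones with $d\ge3$, Haskins \cite[Thms C, D]{haskins} proved the linear bounds
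\begin{equation}\label{linear}
\begin{gathered}
\Area(\Sigma)>\tfrac13\pi d,\qquad \lind(C)\ge\max\{\lceil\tfrac12d\rceil,7\},\\
\sind(C)\ge\max\{\lceil\tfrac32d-8\rceil,d-1\},
\end{gathered}
\end{equation}
and conjectured that all three can be replaced by quadratic ones. We know of no later improvement in the dependence on $d$. The recent sharp bound of Wang, Xie and Zhao \cite{WXZ}, which singles out the Clifford torus, does not involve $d$.

In this paper we prove Haskins' conjecture. Throughout, $\CP^2$ has holomorphic sectional curvature $4$. If the spectral curve is singular, $g$ means its arithmetic genus.

\begin{mtheorem}[Quadratic growth of the area]\label{thm:area}
Let $\phi:T^2\to\CP^2$ be a minimal Lagrangian torus of spectral curve genus $2d$, $d\ge0$. Then
$$\Area(\phi)>2\pi\left\lfloor\tfrac14(d+2)^2\right\rfloor .$$
The same bound holds for the link $\Sigma$ of an SLG $T^2$-cone of spectral curve genus $2d$. If $\Sigma$ is invariant under the centre of $\mathrm{SU}(3)$, then the bound for $\Sigma$ can be multiplied by $3$.
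\end{mtheorem}

\noindent
For $d=0$ the bound is $2\pi\approx6.28$, and the Clifford torus in $\CP^2$ has area $4\pi^2/(3\sqrt3)\approx7.60$.

\begin{mtheorem}[Quadratic growth of $\lind$ and $\sind$]\label{thm:index}
Let $C$ be an SLG $T^2$-cone in $\C^3$ of spectral curve genus $2d$. Then
$$\lind(C)\ge\left\lfloor\tfrac38d^2\right\rfloor+d,\qquad \sind(C)\ge\left\lfloor\tfrac38d^2\right\rfloor+d-6 .$$
Moreover, $\Delta_\Sigma$ has at least $\frac18d(d+2)+6$ eigenvalues in $[0,2]$.
\end{mtheorem}

\noindent
Theorem \ref{thm:area} improves on \eqref{linear} for every $d\ge3$, and Theorem \ref{thm:index} does so for every $d\ge4$; see Table \ref{comparison}. The indices for $d=3$ are treated in Remark \ref{d3}.

\begin{table}[ht]
\begin{tabular}{||c||c|c|c|c||}\hline
$d$ & $4$ & $5$ & $10$ & $20$\\ \hline
$\Area(\Sigma)/\pi$ & $18\ (4/3)$ & $24\ (5/3)$ & $72\ (10/3)$ & $242\ (20/3)$\\ \hline
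$\lind(C)$ & $10\ (7)$ & $14\ (7)$ & $47\ (7)$ & $170\ (10)$\\ \hline
$\sind(C)$ & $4\ (3)$ & $8\ (4)$ & $41\ (9)$ & $164\ (22)$\\ \hline
\end{tabular}
\medskip
\caption{The new lower bounds, with those of \eqref{linear} in brackets.}\label{comparison}
\end{table}

Haskins observed that his conjecture would follow if the multiplicity of the $i$-th eigenvalue on a torus were $O(\sqrt i)$. We do not use such an estimate. Its analogues for plane domains and for Schr\"odinger operators on $S^2$ are in fact false \cite{CLZ}.

Our proof runs as follows. The Lagrangian condition gives the spectral curve an antiholomorphic involution without fixed points. A line bundle which is quaternionic for this involution produces a Dirac operator on the torus, with a possibly singular potential $b$, and a tau function with $\partial_z\partial_{\zb}\log|\tau|=|b|^2$ away from its zeros. So $\log|\tau|$ is subharmonic. Its Riesz mass per period is $2\Area(\phi)$, \textit{whichever} quaternionic bundle is used. We are therefore free to discard the line bundle that describes $\phi$ and choose a very special one. Since the spectral curve is trigonal, there is a choice for which $\tau$ vanishes to order about $d^2/2$. This proves Theorem \ref{thm:area}. Theorem \ref{thm:index} then follows from a lower bound for the number of small eigenvalues of a torus in terms of its area.

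Several ingredients come from earlier work. The tau function is a two-component version of that of Segal and Wilson \cite{SW}. Our estimate of its vanishing order is modelled on their one-component formula \cite[Prop.~8.6]{SW}; see also \cite{BV}. The $L^2$ norm of a smooth Dirac potential was expressed through the asymptotics of its Floquet multipliers by Grinevich and Schmidt \cite{GS}; see also \cite{taimanov1}. Singular Dirac potentials are known to lose quantized amounts of $L^2$ norm \cite{taimanov2}. Our basic inequality, Theorem \ref{key}, is close in spirit to the Pl\"ucker estimate of \cite{FLPP} and to the quadratic genus bound for elliptic solitons of Treibich and Verdier \cite{TV}. The eigenvalue estimate rests on a theorem of Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP1} and on a cutting argument used by Kang \cite{kang}. What we add is the use of a special quaternionic bundle on the spectral curve of a minimal Lagrangian torus, and the resulting inequalities.

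In \S\ref{spectral} we collect the facts that we need about the spectral curve. In \S\ref{tau} we prove the basic inequality for tau functions. Theorem \ref{thm:area} is proved in \S\ref{area} and Theorem \ref{thm:index} in \S\ref{index}. Some remaining questions are listed in \S\ref{conclusion}.

\section{SLG $T^2$-cones and their spectral curves}\label{spectral}

This section fixes notation and describes the spectral curve of \cite{mcintosh} in a form suited to our purpose. We include proofs, since we need some precise asymptotics and do not assume that the curve is smooth.

\subsection{Cones, links and indices}\label{cones}
The link $\Sigma$ of an SLG $T^2$-cone $C$ is a minimal Legendrian torus in $S^5$. Its composition with the Hopf map is an isometric minimal Lagrangian immersion into $\CP^2$. We take $\Delta_\Sigma$ to be nonnegative and count eigenvalues with multiplicity. Let $G\subset\mathrm{SU}(3)$ be the symmetry group of $C$, and let $m_6$ be the multiplicity of the eigenvalue $6$. The definition of the stability index \cite[Defn~3.6]{joyce2} reads
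$$\sind(C)=\big(\lind(C)-6\big)+\big(m_6-(8-\dim G)\big).$$
By \cite[Prop.~3.5]{joyce2} the eigenvalue $2$ has multiplicity at least $6$, and $m_6\ge8-\dim G$. In particular
\begin{equation}\label{sl}
\sind(C)\ge\lind(C)-6 .
\end{equation}

\subsection{The linear system of a minimal Lagrangian torus}
Let $\phi:\C/\Gamma\to\CP^2$ be a conformal minimal Lagrangian immersion and $f:\C\to S^5$ a horizontal lift. Then $f(z+\gamma)=\chi(\gamma)f(z)$ for a unitary character $\chi$ of $\Gamma$. The cubic differential $\langle f_{zzz},f\rangle\,dz^3$ is constant and nonzero \cite[\S4]{mcintosh}, and we scale $z=x+iy$ so that it equals $dz^3$. Put $e^u=|f_z|^2$. The function $u$ is $\Gamma$-periodic and the induced metric is $2e^u|dz|^2$. Writing $|\Gamma|$ for the Euclidean area of $\C/\Gamma$, we have
\begin{equation}\label{beta}
\Area(\phi)=2\beta|\Gamma|,\qquad\text{where}\quad\beta=\frac1{|\Gamma|}\int_{\C/\Gamma}e^u\,dx\,dy .
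\end{equation}

The function $u$ solves the Tzitz\'eica equation $u_{z\zb}=e^{-2u}-e^u$. For each $\lambda\in\C^*$ this is the compatibility condition of the system
\begin{equation}\label{system}
\psi_{zz}=u_z\psi_z-\lambda e^{-u}\psi_{\zb},\qquad \psi_{z\zb}=-e^u\psi,\qquad \psi_{\zb\zb}=u_{\zb}\psi_{\zb}+\lambda^{-1}e^{-u}\psi_z .
\end{equation}
Let $S_\lambda$ be the space of solutions on $\C$. It has dimension $3$, and the values of $(\psi,\psi_z,\psi_{\zb})$ at any point $z$ are linear coordinates on it. The components of $f$ form a basis of $S_1$. Complex conjugation maps $S_\lambda$ onto $S_{-1/\bar\lambda}$.

Put $\lambda=k^3$ and $v=(\psi,\,k^{-1}\psi_z,\,-ke^{-u}\psi_{\zb})^T$. Then
\begin{equation}\label{lax}
v_z=\big(kY+\diag(0,u_z,-u_z)\big)v,\qquad Y=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix}.
\end{equation}
Up to a diagonal change of gauge independent of $k$, the vectors $v^T$ are the linear combinations of the rows of the extended Toda frame of \cite[\S4.1]{mcintosh}, with $k=\zeta$.

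For $\gamma\in\Gamma$ define the \textit{monodromy} $H_\gamma(\lambda)\in\operatorname{End}S_\lambda$ by $(H_\gamma\psi)(z)=\psi(z+\gamma)$. In the coordinates $(\psi,\psi_z,\psi_{\zb})(0)$ it is holomorphic in $\lambda\in\C^*$. The closing of the torus gives
\begin{equation}\label{closing}
H_\gamma(1)=\chi(\gamma)\,\mathrm{Id},\qquad H_\gamma(-1)=\overline{\chi(\gamma)}\,\mathrm{Id}.
\end{equation}

\subsection{Polynomial Killing fields and the spectral curve}
A \textit{polynomial Killing field} is a family $\xi(\lambda)\in\operatorname{End}S_\lambda$ whose matrix in the coordinates $(\psi,\psi_z,\psi_{\zb})(z)$ is a Laurent polynomial in $\lambda$, of degree bounded independently of $z$. These form an algebra $\cA$ over $R=\C[\lambda,\lambda^{-1}]$. It has an antilinear involution
$$\xi^*(\lambda)\psi=\overline{\xi(-1/\bar\lambda)\,\bar\psi},\qquad\text{with}\quad\lambda^*=-\lambda^{-1}.$$
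The one substantial fact that we import from the theory of integrable systems is the finite type theorem.

\begin{theorem}[\cite{BPW,burstall}; see {\cite[\S4.1]{mcintosh}}]\label{finite}
Every minimal Lagrangian torus in $\CP^2$ has a polynomial Killing field which is not scalar, i.e. $\cA\ne R$.
\end{theorem}

Let $\epsilon=e^{2\pi i/3}$.

\begin{lemma}\label{lines}
There is an $r_0>1$, and for $|k|>r_0$ a line $\ell(k)\subset S_{k^3}$, with the following properties.
\begin{enumerate}
\item[(i)] $S_{k^3}=\ell(k)\oplus\ell(\epsilon k)\oplus\ell(\epsilon^2k)$.
\item[(ii)] Each $\xi\in\cA$ acts on $\ell(k)$ by a scalar $\xi^+(k)$, which is holomorphic for $|k|>r_0$ and meromorphic at $\infty$. For some $\theta\in\cA$ the order of $\theta^+$ at $\infty$ is prime to $3$.
\item[(iii)] $H_\gamma$ acts on $\ell(k)$ by $e^{\gamma k}\nu_\gamma(k)$, where $\nu_\gamma$ is holomorphic and nowhere zero on $\{|k|>r_0\}\cup\{\infty\}$. There is a constant $\alpha\in\C$ such that, with $\beta$ as in \eqref{beta},
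\begin{equation}\label{nu}
\nu_\gamma(k)=\nu_\gamma(\infty)\big(1+(\alpha\gamma-\beta\bar\gamma)k^{-1}+O(k^{-2})\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We write endomorphisms of $S_{k^3}$ as matrices $M(z,k)$ in the coordinates $v(z)$. The eigenvalues of $M$ do not depend on $z$, and by \eqref{lax} we have $M_z=[kY+\diag(0,u_z,-u_z),M]$. Hence, if $M=k^nM_n(z)+O(k^{n-1})$ is meromorphic at $k=\infty$, its top coefficient $M_n$ commutes with $Y$.

Suppose that $M$ represents a nonzero element of $\cA$. Then $M(z,\epsilon k)=D^{-1}M(z,k)D$, where $D=\diag(1,\epsilon,\epsilon^2)$. Now $M_n$ is a polynomial in $Y$ and $D^{-1}YD=\epsilon Y$, so $M_n=c\,Y^n$. The function $c$ is constant, because $\det M$ is independent of $z$. If $3$ divides $n$, we can remove the top term by subtracting $c\lambda^{n/3}$. Starting from a nonscalar element and repeating this step, we reach some $\theta\in\cA$ with top term $ck^nY^n$, where $c\ne0$ and $3\nmid n$. From now on $M$ is the matrix of $\theta$.

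For large $|k|$ the eigenvalues of $k^{-n}M$ are distinct and holomorphic up to $k=\infty$. The spectral projections $\pi_0,\pi_1,\pi_2$ are polynomials in $k^{-n}M$ with coefficients depending only on $k$. We number them so that $\pi_j$ tends to the projection onto the $\epsilon^j$-eigenline of $Y$. Let $\xi\in\cA$ and $i\ne j$. A top coefficient of $\pi_i\xi\pi_j$ would commute with $Y$ and would also be off-diagonal in an eigenbasis of $Y$. Hence $\pi_i\xi\pi_j=0$, and $\xi$ preserves the eigenlines of $\theta$. Let $\ell(k)$ be the image of $\pi_0$. Then (ii) holds. So does (i), because the three eigenvalues $\theta^+(\epsilon^jk)\sim c\epsilon^{jn}k^n$ are distinct.

The conjugate $H_\gamma\theta H_\gamma^{-1}$ has matrix $M(z+\gamma,k)$, so it lies in $\cA$. It has the same eigenlines, the same set of eigenvalues and the same top term as $\theta$, and therefore equals $\theta$. Thus $M$ is $\Gamma$-periodic and $H_\gamma$ preserves $\ell(k)$.

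After enlarging $r_0$, the line $\ell(k)$ is spanned in the coordinates $v(z)$ by a vector $(1,v_1,v_2)^T$. Here $v_1$ and $v_2$ are $\Gamma$-periodic in $z$, holomorphic in $k$ up to $\infty$, and equal to $1$ at $k=\infty$. A nonzero $\psi\in\ell(k)$ therefore has no zeros, and
$$d\log\psi=kv_1\,dz-k^{-1}e^uv_2\,d\zb .$$
This form is closed and periodic, so it has the same periods as its average over $\C/\Gamma$. Denoting averages by $\langle\cdot\rangle$, the eigenvalue of $H_\gamma$ is
$$\exp\big(\gamma k\langle v_1\rangle-\bar\gamma k^{-1}\langle e^uv_2\rangle\big).$$
This gives (iii), with $\alpha$ the coefficient of $k^{-2}$ in $\langle v_1\rangle$.
\end{proof}

For a function $F$ of $k$ write $F^\dagger(k)=\overline{F(\bar k)}$. Let $\xi^-(k)$ be the eigenvalue of $\xi$ on the line $\overline{\ell(\bar k)}\subset S_{-k^{-3}}$. Then
\begin{equation}\label{pm}
(\xi^*)^\pm=(\xi^\mp)^\dagger,\qquad\lambda^+=k^3,\qquad\lambda^-=-k^{-3},
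\end{equation}
and $H_\gamma$ acts on $\overline{\ell(\bar k)}$ by $e^{\bar\gamma k}\nu_\gamma^\dagger(k)$.

By Lemma \ref{lines}, $\xi\mapsto\xi^+$ is injective and $\cA$ is a commutative domain of rank $3$ over $R$. Its function field has exactly one place over $\lambda=\infty$ and one over $\lambda=0$, at which $\xi$ has the expansions $\xi^+$ and $\xi^-$ in the local parameter $k^{-1}$. The \textit{spectral curve} $X$ is $\operatorname{Spec}\cA$ completed by these two smooth points, and $g$ is its arithmetic genus. It depends only on the map $f$ and not on the lattice $\Gamma$. Write $\deg$ for the order of the pole at $k=\infty$. The Riemann-Roch theorem says that
\begin{equation}\label{RR}
\dim\{\xi\in\cA:\deg\xi^+\le p,\ \deg\xi^-\le q\}=p+q+1-g
\end{equation}
when $p$ and $q$ are large. If $p=q+3$, this space is preserved by the antilinear map $\xi\mapsto\lambda\xi^*$, whose square is $-1$. So its dimension is even, and we recover the fact that $g=2d$ is even.

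\subsection{The closing condition}
We use \eqref{closing} to raise the genus by four. Put
$$\cA'=\{\xi\in\cA:\ \xi(1)\text{ and }\xi(-1)\text{ are scalar}\}.$$
This subalgebra is stable under $*$. The corresponding curve is obtained from $X$ by collapsing each of the fibres over $\lambda=\pm1$ to a point. The collapse over $\lambda=1$ appears in \cite{CM}, and closing conditions give a similar gain in \cite{FLPP}.

\begin{lemma}\label{aprime}
$\cA'$ has codimension $4$ in $\cA$. It has an $R$-basis $\xi_0,\xi_1,\xi_2$ whose values are linearly independent at every $\lambda\ne\pm1$. For each $\gamma\in\Gamma$ there are holomorphic functions $h_i$ on $\C^*$ with $H_\gamma=\sum h_i\xi_i$.
\end{lemma}

\begin{proof}
Evaluation at $z=0$ embeds $\cA$ in the $3\times3$ matrices over the principal ideal domain $R$. The quotient $\cA/R$ is torsion free, so $\cA$ has a basis $1,\theta_1,\theta_2$. If $\xi\in\cA$ and $\xi(\lambda_0)=0$, then $\xi/(\lambda-\lambda_0)\in\cA$. Hence the values of $1,\theta_1,\theta_2$ are linearly independent at every $\lambda_0\in\C^*$. It follows that $\cA'$ has the basis
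$$\xi_0=1,\qquad\xi_1=(\lambda^2-1)\theta_1,\qquad\xi_2=(\lambda^2-1)\theta_2 .$$

For large $|\lambda|$, the values of $1,\theta_1,\theta_2$ span all endomorphisms that are diagonal for the splitting in Lemma \ref{lines}(i). So $H_\gamma(\lambda)$ lies in their span for large $|\lambda|$, and then for all $\lambda\in\C^*$ by analytic continuation. The coefficients are holomorphic by linear independence. By \eqref{closing}, those of $\theta_1$ and $\theta_2$ vanish at $\lambda=\pm1$.
\end{proof}

\noindent
The completion of $\operatorname{Spec}\cA'$ thus has arithmetic genus $2d+4$, and \eqref{RR} holds for $\cA'$ with $2d+4$ in place of $g$.

\section{Tau functions of quaternionic subspaces}\label{tau}

The main result of this section is Theorem \ref{key}. The section is independent of \S\ref{spectral}.

\subsection{Admissible subspaces and their weight}
Fix $r>0$ and let $\cH=L^2(\{|k|=r\},\C^2)$. Let $e_1,e_2\in\cH$ be the standard constant vectors. Let $\cH_j$ be the closed span of the $k^me_i$ with $m<j$, and let $\Pi$ be the orthogonal projection onto $\cH_+=\cH_0^\perp$. Define an antilinear map $J$, with $J^2=-1$, by
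$$J(f_1,f_2)=(-f_2^\dagger,f_1^\dagger).$$
We call a closed subspace $W\subset\cH$ \textit{admissible} if
\begin{enumerate}
\item[(W1)] $\Pi:W\to\cH_+$ is Fredholm of index zero;
\item[(W2)] $JW=W$;
\item[(W3)] neither component of a nonzero element of $W$ is identically zero.
\end{enumerate}
Put $n_j=\dim(W\cap\cH_j)$. By (W1) the map $W\to\cH/\cH_j$ has index $2j$, so $W+\cH_j$ has codimension $n_j-2j$. The \textit{weight} of $W$ is
$$\wt(W)=\sum_{j\in\Z}\big(n_j-\max\{2j,0\}\big).$$
Each term is nonnegative. Only finitely many are nonzero, because $\bigcap\cH_j=0$ and $\bigcup\cH_j$ is dense.

\begin{theorem}\label{key}
Let $W$ be admissible, let $\Gamma\subset\C$ be a lattice, and let $\alpha\in\C$ and $\beta\in\R$. Suppose that for each $\gamma\in\Gamma$ there is a function $\nu_\gamma$, holomorphic and nowhere zero near $\{|k|\ge r\}\cup\{\infty\}$ and with expansion \eqref{nu}, such that multiplication by
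$$m_\gamma=\diag\big(e^{\gamma k}\nu_\gamma,\ e^{\bar\gamma k}\nu_\gamma^\dagger\big)$$
maps $W$ into itself. Then $2\beta|\Gamma|>\pi\wt(W)$.
\end{theorem}

\subsection{The tau function}
Let $W$ be admissible. For $(z,w)\in\C^2$ put
$$\Phi(z,w)=\diag(e^{zk},e^{wk}),\qquad T(z,w)=\Pi\,\Phi(z,w)^{-1}:W\to\cH_+ .$$
Note that $\Phi$ restricts to an automorphism of $\cH_+$. By (W1) there is an isomorphism $\omega:\cH_+\to W$ such that $\Pi\omega-1$ has finite rank. Define
$$K(z,w)=\Phi T\omega=\Phi\Pi\Phi^{-1}\omega:\cH_+\to\cH_+ .$$
Let $c_i(f)$ be the coefficient of $k^{-1}e_i$ in $f\in\cH$. From $k\Pi f-\Pi(kf)=-c_1(f)e_1-c_2(f)e_2$ we get
\begin{equation}\label{rankone}
(\partial_zK)x=-c_1(\Phi^{-1}\omega x)\,\Phi e_1,\qquad(\partial_wK)x=-c_2(\Phi^{-1}\omega x)\,\Phi e_2 .
\end{equation}
These operators have rank at most one. Integrating from the origin shows that $K-1$ is an entire function with values in the trace class operators. So $T$ is Fredholm of index zero, and
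$$\tau(z,w)=\det K(z,w)$$
is an entire function which is nonzero exactly where $T$ is invertible.

\begin{lemma}\label{nonzero}
The function $\tau$ is not identically zero.
\end{lemma}

\begin{proof}
Suppose that it is. Near a point where $\dim\ker T$ is least, the kernels form a holomorphic vector bundle of positive rank. Take a nonzero local holomorphic section $\Psi$ and write $\Phi^{-1}\Psi=(f_1,f_2)\in\cH_0$. By (W3), for $i=1,2$ we have
$$f_i=a_i(z,w)k^{-s_i}+O(k^{-s_i-1}),\qquad s_i\ge1,\quad a_i\not\equiv0 .$$
All derivatives of $\Psi$ lie in $W$. For $m\ge0$,
$$T\,\partial_z^{s_1+m}\Psi=\Pi\big((k+\partial_z)^{s_1+m}f_1,\ \partial_z^{s_1+m}f_2\big)=(a_1k^m+\text{lower powers},\ 0).$$
Derivatives in $w$ give the same in the second component. At a point where $a_1a_2\ne0$, the range of $T$ therefore contains all polynomials. The range is closed, so $T$ is onto there. Having index zero, $T$ is then injective, which is a contradiction.
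\end{proof}

Where $\tau\ne0$, put $\Psi_i=T^{-1}e_i\in W$ and define functions $a,b,a',b'$ by
\begin{equation}\label{baker}
\begin{aligned}
\Phi^{-1}\Psi_1&=e_1+(ae_1+be_2)k^{-1}+O(k^{-2}),\\
\Phi^{-1}\Psi_2&=e_2+(b'e_1+a'e_2)k^{-1}+O(k^{-2}).
\end{aligned}
\end{equation}
We have $\partial\log\tau=\operatorname{tr}(K^{-1}\partial K)$ and $\omega K^{-1}\Phi=T^{-1}$. So \eqref{rankone} gives
\begin{equation}\label{dlog}
\partial_z\log\tau=-a,\qquad\partial_w\log\tau=-a' .
\end{equation}
Differentiating $\Psi_1$ gives $\Phi^{-1}\partial_w\Psi_1=be_2+O(k^{-1})$, and the coefficient of $k^{-1}e_1$ in this expression is $\partial_wa$. Since $T$ is injective,
\begin{equation}\label{dirac}
\partial_w\Psi_1=b\Psi_2,\qquad\partial_wa=bb' .
\end{equation}

We now restrict to the real plane $w=\zb$. Put
$$U(z)=\log|\tau(z,\zb)|,\qquad Z=\{z\in\C:\tau(z,\zb)=0\}.$$

\begin{lemma}\label{subharmonic}
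The function $U$ is subharmonic on $\C$ and is not identically $-\infty$. On $\C\setminus Z$ we have $U_z=-a$ and $U_{z\zb}=|b|^2$, and $b$ does not vanish identically there.
\end{lemma}

\begin{proof}
An entire function on $\C^2$ which vanishes on the plane $w=\zb$ is zero. So $Z\ne\C$ by Lemma \ref{nonzero}.

The map $J$ commutes with $\Pi$ and with $\Phi(z,\zb)$, and $Je_1=e_2$. By (W2) it follows that $\Psi_2=J\Psi_1$, so that $a'=\bar a$ and $b'=-\bar b$. Then \eqref{dlog} and \eqref{dirac} give
$$U_z=-\tfrac12(a+\overline{a'})=-a,\qquad U_{z\zb}=-bb'=|b|^2 .$$
The function $U$ is upper semicontinuous. It satisfies the local submean inequality off $Z$ because $U_{z\zb}\ge0$, and on $Z$ because $U=-\infty$ there. Hence it is subharmonic.

Suppose that $b\equiv0$. Then $\partial_{\zb}\Psi_1=0$ by \eqref{dirac}. Write the second component of $\Psi_1$ as $e^{\zb k}\sum_{m\ge1}b_mk^{-m}$. We get $b_1=b=0$ and $b_{m+1}=-\partial_{\zb}b_m$, so this component vanishes. This contradicts (W3).
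\end{proof}

\subsection{The order of vanishing}

\begin{lemma}\label{order}
The function $\tau$ vanishes at the origin of $\C^2$ to order at least $\wt(W)$.
\end{lemma}

\begin{proof}
Fix $(z,w)$ and write $K(t)=K(tz,tw)$. It is enough to show that $\det K(t)=O(t^{\wt(W)})$ as $t\to0$. With $\Lambda=\diag(z,w)$ we have
$$K(t)=\sum_{m\ge0}t^mB_m\,\omega,\qquad B_m=\sum_{p+q=m}\frac{(-1)^q}{p!\,q!}(k\Lambda)^p\,\Pi\,(k\Lambda)^q .$$
The operators $B_m$ have the following properties.
\begin{enumerate}
\item[(a)] $B_m\cH_j\subset\cH_{j+m}$.
\item[(b)] $B_m\cH_j=0$ if $j+m\le0$.
\item[(c)] $(B_0-1)\cH\subset\cH_0$, and $B_m\cH\subset\cH_m$ for $m\ge1$.
\end{enumerate}
The first two are immediate. For (c), note that when $m\ge1$ the sum defining $B_m$ is unchanged if $\Pi$ is replaced by $\Pi-1$.

Put $n=n_0$. Choose a basis $f_1,\dots,f_n$ of $W\cap\cH_0$ adapted to the subspaces $W\cap\cH_j$, $j\le0$. Let $p_i\ge0$ be the largest integer with $f_i\in\cH_{-p_i}$. For $j\ge0$, the continuous functionals on $\cH$ which annihilate $W+\cH_j$ form a space of dimension $n_j-2j$, and these spaces decrease with $j$. Choose an adapted basis $\eta_1,\dots,\eta_n$ of the space with $j=0$. Let $q_l\ge0$ be the largest integer with $\eta_l(\cH_{q_l})=0$. Then
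\begin{equation}\label{pq}
\sum_i(p_i+1)+\sum_lq_l=\sum_{j\le0}n_j+\sum_{j\ge1}(n_j-2j)=\wt(W).
\end{equation}
Put $x_i=\omega^{-1}f_i$. Properties (b), (c) and (a) give, respectively,
\begin{equation}\label{three}
K(t)x_i=O(t^{p_i+1}),\qquad\eta_lK(t)=O(t^{q_l}),\qquad\eta_lK(t)x_i=O(t^{p_i+q_l+1}).
\end{equation}

The $\eta_l$ vanish on $\cH_0$, so they are linearly independent on $\cH_+$. Choose $y_1,\dots,y_n\in\cH_+$ dual to them. For $t\ne0$ define two operators on $\cH_+$. Let $L(t)$ multiply each $x_i$ by $t^{p_i+1}$ and be the identity on a fixed closed complement of their span. Let $L'(t)$ multiply each $y_l$ by $t^{q_l}$ and be the identity on $\bigcap\ker\eta_l$. By \eqref{three}, the operator
$$\widetilde K(t)=L'(t)^{-1}K(t)L(t)^{-1}$$
stays bounded as $t\to0$. It differs from $K(t)$ by an operator of rank at most $2n$. So $\widetilde K(t)-1$ is bounded in trace norm, and $\det\widetilde K(t)$ is bounded. Finally, $\det K(t)=t^{\wt(W)}\det\widetilde K(t)$ by \eqref{pq}.
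\end{proof}

\subsection{Proof of Theorem \ref{key}}
Let $\gamma\in\Gamma$ and suppose that neither $z$ nor $z+\gamma$ lies in $Z$. The vector $m_\gamma\Psi_1(z)$ lies in $W$. Abbreviating $\Phi(z,\zb)$ to $\Phi(z)$, we have
$$\Phi(z+\gamma)^{-1}m_\gamma\Psi_1(z)=\diag(\nu_\gamma,\nu_\gamma^\dagger)\,\Phi(z)^{-1}\Psi_1(z)=\nu_\gamma(\infty)e_1+O(k^{-1}).$$
Hence $m_\gamma\Psi_1(z)=\nu_\gamma(\infty)\Psi_1(z+\gamma)$. Comparing coefficients of $k^{-1}e_1$ by means of \eqref{nu} and \eqref{baker} gives
$$a(z+\gamma)=a(z)+\alpha\gamma-\beta\bar\gamma .$$
Put $V=U-\beta|z|^2+\Real(\alpha z^2)$. Then $V_z=-a-\beta\zb+\alpha z$, so $V(z+\gamma)-V(z)$ has zero gradient outside $Z\cup(Z-\gamma)$. By Lemma \ref{subharmonic} this closed set is polar. It therefore has measure zero and connected complement \cite[Ch.~3]{ransford}. So $V(z+\gamma)-V(z)$ is almost everywhere equal to a constant, which is additive in $\gamma$. After subtracting a real linear function, $V$ becomes an integrable function on $\C/\Gamma$.

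It follows that the positive measure $\rho=4U_{z\zb}=4V_{z\zb}+4\beta$ descends to $\C/\Gamma$ and has total mass $4\beta|\Gamma|$. By Lemma \ref{order} we have $U(z)\le\wt(W)\log|z|+O(1)$ near $0$, so that $\rho(\{0\})\ge2\pi\wt(W)$. Off $Z$, the measure $\rho$ has density $4|b|^2\not\equiv0$. Therefore
\begin{equation}\label{mass}
4\beta|\Gamma|\ \ge\ 2\pi\wt(W)+4\int_{\C/\Gamma}|b|^2\,dx\,dy\ >\ 2\pi\wt(W).
\end{equation}
This proves the theorem.\qed

\begin{remark}
The functions $\Psi_i$ solve the Dirac equation $\partial_{\zb}\Psi_1=b\Psi_2$, $\partial_z\Psi_2=-\bar b\Psi_1$, and $4\int|b|^2$ is its Willmore energy. In \eqref{mass} this term plays the role that the energy of the dual curve plays in the Pl\"ucker formula of \cite{FLPP}.
\end{remark}

\section{Area and spectral curve genus}\label{area}

We now return to the torus $\phi$ and construct an admissible subspace of large weight. Fix $r>r_0$ and define $\iota:\cA'\to\cH$ by
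$$\iota(\xi)=\big(k^{-d-4}\xi^+,\ k^{-d-1}\xi^-\big).$$
Let $W$ be the closure of $\iota(\cA')$. The sum of the two exponents is chosen to give (W1), and their difference to give (W2). In geometric terms, $W$ is the subspace attached to the line bundle $\mathcal O\big((d+3)P_\infty+dP_0\big)$ on the completion of $\operatorname{Spec}\cA'$, where $P_\infty$ and $P_0$ are the pole and the zero of $\lambda$.

\begin{prop}\label{admissible}
The subspace $W$ is admissible. It is preserved by $m_\gamma$ for every $\gamma\in\Gamma$, with $\nu_\gamma$ as in Lemma \ref{lines}.
\end{prop}

\begin{proof}
\textit{A description of $W$.} Let $\Omega=\{r^{-3}<|\lambda|<r^3\}$. Let $H^2(\Omega)$ be the completion of $R$ in $L^2(\partial\Omega)$; its elements are Laurent series which converge in $\Omega$. Take the basis $\xi_i$ of Lemma \ref{aprime}. For $h_i\in R$, the components of $f=\iota(\sum h_i\xi_i)$ are
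\begin{equation}\label{components}
f_1=k^{-d-4}\sum_ih_i(k^3)\,\xi_i^+(k),\qquad f_2=k^{-d-1}\sum_ih_i(-k^{-3})\,\xi_i^-(k).
\end{equation}
By Lemmas \ref{lines}(i) and \ref{aprime}, the two matrices $\big(\xi_i^\pm(\epsilon^jk)\big)_{i,j}$ are invertible for $|k|>r_0$. Cramer's rule gives
\begin{equation}\label{cramer}
h_i(k^3)=\sum_{j=0}^2A_{ij}^+(k)f_1(\epsilon^jk),\qquad h_i(-k^{-3})=\sum_{j=0}^2A_{ij}^-(k)f_2(\epsilon^jk),
\end{equation}
where the $A_{ij}^\pm$ are holomorphic for $|k|>r_0$ and meromorphic at $\infty$. So the norm of $f$ is equivalent to the $L^2(\partial\Omega)$ norm of $(h_0,h_1,h_2)$. Hence \eqref{components} defines an isomorphism $H^2(\Omega)^3\to W$, whose inverse is \eqref{cramer}.

\textit{Proof of} (W3). If $f_1=0$ or $f_2=0$, then by \eqref{cramer} all the $h_i$ vanish on one boundary circle of $\Omega$. Their Laurent coefficients are then zero.

\textit{Proof of} (W2). By \eqref{pm} we have $J\iota(\xi)=\iota(-\lambda\xi^*)$, and $\cA'$ is stable under $*$.

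\textit{Proof of} (W1). Fix $r_1\in(r_0,r)$. By \eqref{components}, each $f\in W$ extends holomorphically to $r_0<|k|<r$, and $\sup_{|k|=r_1}|f|\le c\|f\|$ for a constant $c$. The coefficient of $k^{-m}$ in $f$ is thus at most $c\,r_1^m\|f\|$, whereas $\|k^{-m}\|$ is proportional to $r^{-m}$. So $1-\Pi$ is compact on $W$, and $\Pi|_W$ has closed range. In particular $W+\cH_j$ is closed for every $j\ge0$.

If $f\in W\cap\cH_j$, then \eqref{cramer} shows that each $h_i$ has only finitely many nonzero Laurent coefficients. Hence $f\in\iota(\cA')$, and
$$W\cap\cH_j\cong\{\xi\in\cA':\deg\xi^+\le j+d+3,\ \deg\xi^-\le j+d\}.$$
By \eqref{RR} for $\cA'$, for all large $j$ this space has dimension
$$(2j+2d+3)+1-(2d+4)=2j .$$
So for all large $j$ the space $W\cap\cH_{j+1}$ maps onto $\cH_{j+1}/\cH_j$. It follows that $W+\cH_j$ is dense for large $j$, and hence equal to $\cH$. The map $W\to\cH/\cH_j$ is then onto with kernel of dimension $2j$. Therefore $W\to\cH/\cH_0$ is Fredholm of index zero.

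\textit{Invariance.} Write $H_\gamma=\sum h_i\xi_i$ as in Lemma \ref{aprime}. Truncating the Laurent series of the $h_i$ gives a sequence $\sigma_m\in\cA'$ with $\diag(\sigma_m^+,\sigma_m^-)\to m_\gamma$ uniformly on $|k|=r$. Each term of this sequence preserves $\iota(\cA')$, so the limit preserves $W$.
\end{proof}

The large weight of $W$ is due to the powers of $\lambda$ alone.

\begin{prop}\label{weight}
$\wt(W)\ge2\left\lfloor\frac14(d+2)^2\right\rfloor$.
\end{prop}

\begin{proof}
For each integer $i\ge1$, the subspace $W$ contains
$$\iota(\lambda^i)=\big(k^{3i-d-4},\ \pm k^{-3i-d-1}\big)\quad\text{and}\quad\iota(\lambda^{1-i})=\big(k^{-3i-d-1},\ \pm k^{3i-d-4}\big).$$
These vectors are linearly independent as $i$ varies, and both lie in $\cH_j$ as soon as $j\ge3i-d-3$. Hence
$$n_j\ge2\,\#\{i\ge1:3i-d-3\le j\},\qquad\text{while}\qquad\max\{2j,0\}=2\,\#\{i\ge1:i\le j\}.$$
Both sets are initial segments of the positive integers, and $n_j\ge\max\{2j,0\}$. It follows that
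$$n_j-\max\{2j,0\}\ge2\,\#\{i\ge1:3i-d-3\le j<i\}.$$
Summing over $j$ gives
$$\wt(W)\ge2\sum_{i\ge1}\max\{d+3-2i,0\}=2\big((d+1)+(d-1)+\cdots\big)=2\left\lfloor\tfrac14(d+2)^2\right\rfloor .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
By Proposition \ref{admissible} and Lemma \ref{lines}(iii), Theorem \ref{key} applies to $W$ with $\beta$ as in \eqref{beta}. Together with Proposition \ref{weight} it gives
$$\Area(\phi)=2\beta|\Gamma|>\pi\wt(W)\ge2\pi\left\lfloor\tfrac14(d+2)^2\right\rfloor .$$
For a link $\Sigma$, apply this to the isometric immersion $\Sigma\to\CP^2$. If $\Sigma$ is invariant under the centre $\Z_3$, which acts freely on $S^5$, the immersion factors through the torus $\Sigma/\Z_3$. This torus has the same spectral curve and one third of the area.
\end{proof}

\section{Legendrian index, stability index and spectral curve genus}\label{index}

In \cite{haskins} the area bound is deduced from the index bound. We argue in the opposite direction.

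\subsection{Counting eigenvalues on a torus}
We use the sharp isoperimetric inequality for eigenvalues on the sphere \cite[Thm 1.2]{KNPP1}, in its form for potentials of variable sign. The passage to such potentials is due to Grigor'yan, Nadirashvili and Sire \cite{GNS}; see \cite[Thm 2.7]{KNPP2}.

\begin{theorem}[\cite{KNPP1,GNS,KNPP2}]\label{sphere}
Let $Q\in L^\infty(S^2)$ be real and let $N\ge1$. If $\Delta-Q$ has at most $N$ negative eigenvalues, then $\int_{S^2}Q\le8\pi N$.
\end{theorem}

The next lemma transfers this to the torus by cutting along a circle, as in the proof of \cite[Thm 3.1]{kang}. Kang places the cut using a one-dimensional eigenfunction. We average over all positions instead, which gives a smaller error when many eigenvalues are counted.

\begin{lemma}\label{count}
Let $\Sigma$ be a Riemannian $2$-torus and let $E>0$. Let $N(E)$ be the number of eigenvalues of $\Delta_\Sigma$ in $[0,E)$, and put $s=E\Area(\Sigma)/\pi$. Then
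$$8N(E)\ge s-2\sqrt s .$$
\end{lemma}

\begin{proof}
We may assume that $s\ge4$, since otherwise the right side is negative. Write $\Sigma$ as the quotient of $\C$ by the lattice generated by $1$ and a number with imaginary part $l\ge\sqrt3/2$. Let the metric be $\varrho\,|dz|^2$. Note that $\pi/l<4\le s$, so that $\delta=\frac12\sqrt{\pi l/s}$ is at most $l/2$.

Define $\kappa$ on $[0,l]$ by $\kappa(y)=\sin(\pi y/2\delta)$ on $[0,\delta]$, by $\kappa=1$ on $[\delta,l-\delta]$, and by $\kappa(l-y)=\kappa(y)$. Then $\kappa$ is $C^1$ with bounded second derivative, and
$$\int_0^l\kappa^2\,dy=l-\delta,\qquad\int_0^l(\kappa')^2\,dy=\frac{\pi^2}{4\delta}.$$
Cutting $\Sigma$ along $y=t$ gives the cylinder $\Sigma_t=(\R/\Z)\times(t,t+l)$, which $z\mapsto e^{2\pi iz}$ embeds conformally in $S^2$. Put $\kappa_t(y)=\kappa(y-t)$. For $\varphi\in H^1(S^2)$, the product $\kappa_t\varphi$ vanishes on the cut and so lies in $H^1(\Sigma)$. Integration by parts, the bound $\kappa\le1$ and the conformal invariance of the Dirichlet integral give
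$$\int_\Sigma\big(|\nabla(\kappa_t\varphi)|^2-E(\kappa_t\varphi)^2\big)\le\int_{S^2}|\nabla\varphi|^2-\int_{\Sigma_t}\big(E\varrho\kappa_t^2+\kappa_t\kappa_t''\big)\varphi^2\,dx\,dy .$$
The right side is the quadratic form of $\Delta-Q$ for some $Q\in L^\infty(S^2)$. On any subspace where it is negative definite, the map $\varphi\mapsto\kappa_t\varphi$ is injective and the left side is negative definite. So $\Delta-Q$ has at most $N(E)$ negative eigenvalues. Since $N(E)\ge1$, Theorem \ref{sphere} gives
$$8\pi N(E)\ge\int_{\Sigma_t}E\varrho\kappa_t^2\,dx\,dy-\frac{\pi^2}{4\delta}.$$
Averaging over $t\in[0,l]$, we obtain
$$8\pi N(E)\ge\Big(1-\frac\delta l\Big)\pi s-\frac{\pi^2}{4\delta}=\pi s-\pi\sqrt{\pi s/l}\ge\pi(s-2\sqrt s).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:index}}
Put $p=d+2$. Theorem \ref{thm:area} implies that $\Area(\Sigma)/\pi>\frac12(p^2-1)$. The function $s-2\sqrt s$ is increasing for $s\ge1$.

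Taking $E=6$ in Lemma \ref{count} gives
$$8N(6)>3(p^2-1)-2\sqrt3\,p>3p^2-4p-3=3d^2+8d+1 .$$
Hence $\lind(C)=N(6)-1>\frac38d^2+d-1$. As $\lind(C)$ is an integer, it is at least $\lfloor\frac38d^2\rfloor+d$. The bound for $\sind(C)$ now follows from \eqref{sl}.

Taking $E=2$ gives $8N(2)>p^2-1-2p=d^2+2d-1$, so that $8N(2)\ge d(d+2)$. The eigenvalue $2$ itself has multiplicity at least $6$, and the last assertion follows.\qed

\begin{remark}
The same proof shows that the Hamiltonian index of a minimal Lagrangian torus in $\CP^2$, which also equals $N(6)-1$, is at least $\lfloor\frac38d^2\rfloor+d$.
\end{remark}

\begin{remark}\label{d3}
Two refinements are available from other work. First, in the setting of \eqref{linear}, the proof of \cite[Thm C]{haskins} shows that $\dim G=0$ and $m_6\ge d+6$. This adds $d-2$ to the right side of \eqref{sl}.

Second, Kang \cite[Thm 1.2]{kang} shows that on any torus the second nonzero eigenvalue times the area is at most $16\pi+4\pi^2/\sqrt3$, which is less than $24\pi$. For $d=3$, Theorem \ref{thm:area} gives $\Area(\Sigma)>12\pi$, so there are two eigenvalues in $(0,2)$. Hence $\lind(C)\ge8$ and, by the first refinement, $\sind(C)\ge3$. The corresponding values in \eqref{linear} are $7$ and $2$.
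\end{remark}

\section{Concluding Remarks}\label{conclusion}

Our results are lower bounds. No upper bound in terms of $d$ can hold for all cones, because the $S^1$-invariant examples of \cite{haskins} have $d=1$ and unbounded area and indices. One can still ask whether the \textit{smallest} area that occurs for a given $d$ is $O(d^2)$. We have not proved this. The tori of \cite{CM} are found by a density argument, which gives no control of their area.

The Lagrangian condition entered our proof through the conjugation $S_\lambda\to S_{-1/\bar\lambda}$, which is the source of the sign in $U_{z\zb}=|b|^2$. A general minimal torus in $\CP^2$ does not have this symmetry. It would be interesting to know whether its area also obeys a quadratic bound.

\end{document}
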